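# Simple Harish-Chandra modules for graded current algebras and toroidal Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Britten, Lau and Lemire classified the simple weight modules with bounded multiplicities over a current algebra $\mathfrak g\otimes R$. We classify all simple weight modules with finite multiplicities over the universal central extension of $\mathfrak g\otimes R[t_1^{\pm1},\dots,t_n^{\pm1}]$, extended by the degree derivations, for every $n\ge0$. We assume neither boundedness nor integrability, and the level is arbitrary. The case $n=0$ contains the Britten–Lau–Lemire theorem. The case $R=k$, $n=1$ is that of untwisted affine algebras. The case $R=k$, $n\ge2$ settles the problem for toroidal Lie algebras, where the known classification required integrability.

## 1. Introduction

### 1.1. The algebras

Let $k$ be algebraically closed of characteristic $0$. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with Cartan subalgebra $\mathfrak h$, roots $\Phi$ and Killing form $(\cdot|\cdot)$. Let $R$ be a finitely generated commutative unital $k$-algebra. For $n\ge0$ put
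$$\Lambda=\mathbb Z^n,\qquad S=R[t_1^{\pm1},\dots,t_n^{\pm1}]=\bigoplus_{m\in\Lambda}S_m,\qquad S_m=Rt^m.$$
The universal central extension [Ka] of $\mathfrak g\otimes S$ is the $\Lambda$-graded algebra
$$L=(\mathfrak g\otimes S)\oplus\mathcal K,\qquad \mathcal K=\Omega^1_S/dS,\qquad [x\otimes a,y\otimes b]=[x,y]\otimes ab+(x|y)\,\overline{b\,da}.$$
Let $\tau=L\rtimes D$, where $D$ is spanned by the $n$ degree derivations.

A $\tau$-module is a *Harish-Chandra module* if $\mathfrak h\oplus D$ acts diagonalizably with finite-dimensional weight spaces. It is *bounded* if their dimensions are uniformly bounded, and *trivial* if $L$ acts by zero. A *shift* of a module is its tensor product with a character of $D$. Up to shift, a simple Harish-Chandra module is a graded-simple $L$-module
$$V=\bigoplus_{\lambda\in\mathfrak h^*,\,m\in\Lambda}V_{\lambda,m},\qquad \dim V_{\lambda,m}<\infty.$$

### 1.2. Previous results

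Let $A$ be a finitely generated commutative unital algebra and $\mathfrak m$ a maximal ideal. For a module $W$ over a Lie algebra $\mathfrak k$, write $W(\mathfrak m)$ for its pullback along $\mathfrak k\otimes A\to\mathfrak k\otimes A/\mathfrak m=\mathfrak k$.

**Theorem BLL** [BLL, Theorem 4.6]. *For $\mathfrak k$ finite-dimensional and simple, the simple bounded $\mathfrak k\otimes A$-modules are the modules $W_1(\mathfrak m_1)\otimes\dots\otimes W_r(\mathfrak m_r)$, where the $\mathfrak m_i$ are distinct, the $W_i$ are simple and bounded, and at most one $W_i$ is infinite-dimensional.*

The strongest other results that I know are as follows.

* **$n=0$.** Fernando [F] and Mathieu [M2] solved the case $R=k$. Lau [La] extended Theorem BLL to finite multiplicities by parabolic induction (see also Remark 7.2). Calixto, Futorny and Rocha [CFR] treated the super case.
* **$n=1$, $R=k$.** Chari and Pressley [C, CP] treated integrable modules, and Futorny and Tsylke [FT] treated nonzero level. The preprint of Dimitrov and Grantcharov [DG] gives the general classification. It also covers twisted affine algebras, which are not considered here.
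* **$n\ge2$.** Eswara Rao [R] classified the *integrable* modules for $R=k$. There are extensions to loop toroidal algebras [CB] and to Lie tori [P1], again for integrable modules.

The results for $n=0$ apply to $L$ itself, but they require finite multiplicities with respect to $\mathfrak h$ alone. For $n\ge1$, no nontrivial simple Harish-Chandra $\tau$-module has this property, by Propositions 4.1 and 5.1 below. Pal [P2] treats a different algebra, containing all vector fields on the torus, with multiplicities taken with respect to $D$ alone.

### 1.3. The modules

**The direction.** Let $\varphi:\Lambda\to\mathbb Z$ be a homomorphism that is zero or surjective. Put $\Gamma=\ker\varphi$ and $A=R\otimes k[\Gamma]\subset S$.

If $\varphi=0$, put $\mathfrak a=\mathfrak g$ and $\mathfrak c=\mathfrak h$, and let $\pi:L\to\mathfrak a\otimes A$ be the quotient by $\mathcal K$.

If $\varphi\ne0$, fix $m_0$ with $\varphi(m_0)=1$ and put $t_0=t^{m_0}$. Let
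$$\mathfrak a=\widehat{\mathfrak g}=\mathfrak g[t_0^{\pm1}]\oplus kK,\qquad \mathfrak c=\mathfrak h\oplus kK.$$
We have $\bigoplus_{m\in\Gamma}\mathcal K_m=\Omega_A^1/dA\oplus A\,d\log t_0$. Hence there is a surjective homomorphism
$$\pi:L\to\mathfrak a\otimes A,\qquad x\otimes t_0^ja\mapsto xt_0^j\otimes a,\qquad \overline{a\,d\log t_0}\mapsto K\otimes a.$$
Its kernel is the sum of $\Omega^1_A/dA$ and the $\mathcal K_m$ with $\varphi(m)\neq0$. Modules over $\widehat{\mathfrak g}\otimes A$ are always graded by the degree in $t_0$. We record this degree as the coefficient of the imaginary root $\delta$, so their weights lie in $\mathfrak h^*\oplus\mathbb Z\delta$.

**The parabolic subalgebra.** Let $\ell$ be a rational linear form on the root lattice of $\mathfrak a$, with $\ell(\delta)>0$ in the affine case. The signs of $\ell$ give a decomposition $\mathfrak a=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$. Put $\mathfrak p=\mathfrak l\oplus\mathfrak u$. The algebra $\mathfrak l$ is finite-dimensional and reductive. Write $\mathfrak l=\mathfrak z\oplus\mathfrak l_1\oplus\dots\oplus\mathfrak l_s$, with centre $\mathfrak z$ and simple ideals $\mathfrak l_i$.

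**The inducing module.** A simple weight $\mathfrak l_i$-module with finite multiplicities is *cuspidal* if all root vectors act injectively. Such modules are bounded, exist only in types A and C, and are classified in [M2]. Consider the outer tensor product
$$N=k_\psi\boxtimes N_1\boxtimes\dots\boxtimes N_s,\qquad N_i=C_i(\mathfrak m_{i0})\otimes F_{i1}(\mathfrak m_{i1})\otimes\dots\otimes F_{ir_i}(\mathfrak m_{ir_i}),\tag{1}$$
where:

* $C_i$ is a cuspidal $\mathfrak l_i$-module, and the $F_{ij}$ are finite-dimensional simple $\mathfrak l_i$-modules;
* for each fixed $i$, the $\mathfrak m_{ij}$ are distinct maximal ideals of $A$;
* $\psi\in(\mathfrak z\otimes A)^*$ vanishes on $\mathfrak z\otimes I$ for some ideal $I\subset A$ of finite codimension.

In the affine case the root lattice of $\mathfrak l$ meets $\mathbb Z\delta$ trivially, so $N$ has a compatible $\delta$-grading, unique up to translation. Let $\mathfrak u\otimes A$ act on $N$ by zero. Define $W(\ell,N)$ to be the unique simple quotient of $U(\mathfrak a\otimes A)\otimes_{U(\mathfrak p\otimes A)}N$.

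**The loop module.** For an $\mathfrak a\otimes A$-module $W$, put $\mathcal L(W)=\bigoplus_{q\in\Gamma}W\otimes z^q$, with
$$(x\otimes a)(w\otimes z^q)=(x\otimes a)w\otimes z^{q+m}\qquad(a\in A_m).$$
Through $\pi$ this is a $\Lambda$-graded $L$-module, hence a $\tau$-module. For $\chi\in\operatorname{Hom}(\Gamma,k^\times)$, let $W^\chi$ be $W$ with the action of $\mathfrak a\otimes A_m$ multiplied by $\chi(m)$.

### 1.4. Results

For a real root $\beta$ of $\mathfrak a$, fix an $\mathfrak{sl}_2$-triple $e_\beta,h_\beta,f_\beta\in\mathfrak a=\mathfrak a\otimes1$. Put $\sigma_\beta=\exp(\operatorname{ad}e_\beta)\exp(-\operatorname{ad}f_\beta)\exp(\operatorname{ad}e_\beta)$.

**Main Theorem.**

**(a)** *For every $\varphi$ and every nontrivial $W=W(\ell,N)$, the module $\mathcal L(W)$ is a finite direct sum of simple Harish-Chandra $\tau$-modules. They are all shifts of one module $V(\varphi,W)$.*

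**(b)** *Every nontrivial simple Harish-Chandra $\tau$-module is a shift of some $V(\varphi,W)$.*

**(c)** *$V(\varphi,W)$ and $V(\varphi',W')$ are isomorphic up to shift if and only if $\varphi=\varphi'$ and $W'\cong W^\chi$ for some $\chi$.*

**(d)** *$W(\ell,N)\cong W(\ell',N')$ if and only if $(\mathfrak p,N)$ is carried to $(\mathfrak p',N')$ by a product of automorphisms $\sigma_\beta$ for which both $e_\beta$ and $f_\beta$ are locally nilpotent on $W(\ell,N)$.*

In (c) and (d), isomorphisms are allowed to translate the $\delta$-grading.

**Corollary 1.** *Up to shift, the nontrivial simple bounded $\tau$-modules are exactly the simple summands of $\mathcal L(W)$, where $\varphi=0$ and $W$ is a nontrivial $\mathfrak g\otimes S$-module as in Theorem BLL.*

**Corollary 2.** *On a simple Harish-Chandra $\tau$-module, the vector of scalars by which $\overline{d\log t_1},\dots,\overline{d\log t_n}$ act is proportional to an integer vector.*

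To my knowledge, the Main Theorem and Corollary 1 are new for all $n\ge2$, even when $R=k$, and for $n=1$ with general $R$. The proof uses Theorem BLL, but none of the affine or integrable classifications.

There are two main steps. First, if the multiplicities are bounded along a sublattice, then the module is periodic along it (Sections 3–5). This rests on a density estimate. Second, unbounded multiplicities force the support into half-spaces, and an ultraproduct argument shows that their direction is rational (Section 6).

Several ideas are borrowed. Injective roots and their cone come from [F, DMP]. Twisted localization is due to Mathieu [M2] and was applied to affine algebras in [DG]. The passage between graded and ungraded modules follows [C, CP, R]. Producing generalized highest weight vectors by counting dimensions comes from Virasoro theory [M1, LZ].

## 2. Conventions and quoted facts

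For an $\mathfrak{sl}_2$-triple $e,h,f$ spanning $\mathfrak s$, put
$$\Omega=(h+1)^2+4fe=(h-1)^2+4ef.$$
We use three standard facts.

**(F1)** (Kostant [Ko].) If $\Omega-c^2$ is locally nilpotent on an $\mathfrak s$-module $M$, then $\mathfrak s\otimes M$ is the sum of the generalized $\Omega$-eigenspaces for $c^2$ and $(c\pm2)^2$.

**(F2)** (Mathieu [M2, §4].) Let $f$ be a locally ad-nilpotent element of an enveloping algebra $U$. The powers of $f$ form an Ore set. For each $x\in k$, the formula $\theta_x(u)=\sum_{i\ge0}\binom xi(\operatorname{ad}f)^i(u)f^{-i}$ defines an automorphism of the localization $U_f$.

**(F3)** (Bernstein's inequality [Be].) Let $v\neq0$ be a vector in a module over the $r$-th Weyl algebra. The words of length at most $j$ in the standard generators, applied to $v$, span a space of dimension at least $cj^r$, for some $c>0$.

In Sections 3 and 4, $\Gamma$ is any lattice of finite rank, possibly $0$, and $A=R\otimes k[\Gamma]$. The algebra $\mathfrak a$ is either $\widehat{\mathfrak g}$ or a finite-dimensional reductive algebra with Cartan subalgebra $\mathfrak c$. In the latter case all roots are called real.

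Let $X=\bigoplus X_{\lambda,m}$ be an $\mathfrak a\otimes A$-module graded by weights $\lambda$ and by $m\in\Gamma$, and put $X_\lambda=\bigoplus_mX_{\lambda,m}$. We call $X$ **$\Gamma$-bounded** if
$$\sup_{m\in\Gamma}\dim X_{\lambda,m}<\infty\quad\text{for each }\lambda.$$
For $\mathfrak a=\widehat{\mathfrak g}$ we also require that $K\otimes1$ act by a scalar and that
$$\text{for each }\lambda,\quad X_{\lambda+j\delta}=0\ \text{ for }j\gg0.\tag{$*$}$$
Submodules are always graded, and "simple" means graded-simple.

Let $E(X)=\bigoplus_{m\in\Gamma}E_m$, where $E_m$ consists of the endomorphisms that send each $X_{\lambda,q}$ to $X_{\lambda,q+m}$. If $X$ is simple, Schur's lemma shows that nonzero homogeneous endomorphisms are invertible and that $E_0=k$. Hence $\dim E_m\le1$, and $\Gamma(X)=\{m:E_m\ne0\}$ is a subgroup of $\Gamma$.

For a real root $\beta$, the vectors killed by some power of $e_\beta$ form a submodule. So on a simple module, $e_\beta$ is either injective or locally nilpotent.

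## 3. Density and parabolic induction

Fix a mean on the bounded real functions on $\Gamma$ that is invariant under translations and under $m\mapsto-m$. An ultralimit of the averages over large centred cubes is such a mean. If $Y$ is a $\Gamma$-graded space with $\dim Y_m$ bounded, let its *density* $\rho(Y)$ be the mean of $m\mapsto\dim Y_m$. Density is additive in short exact sequences.

In the next two lemmas, $X$ is $\Gamma$-bounded, $\beta$ is a real root, and $\mathfrak s$ is spanned by $(e,h,f)=(e_\beta,h_\beta,f_\beta)$. Put
$$X[\lambda]=X_{\lambda-\beta}\oplus X_\lambda\oplus X_{\lambda+\beta}.$$

**Lemma 3.1.** *Let $v\in X_{\lambda,q}$ with $\mathfrak sv\ne0$. If a graded subspace $Y\subset X[\lambda]$ contains $(\mathfrak s\otimes t^m)v$ for all $m\in\Gamma$, then $\rho(Y)\ge\frac12$.*

*Proof.* Otherwise the indicator function of $\{m:Y_{q+m}=0\}$ has mean greater than $\frac12$. This set therefore contains a pair $m,-m$. Then $v$ is killed by $[\mathfrak s\otimes t^m,\mathfrak s\otimes t^{-m}]=\mathfrak s$, a contradiction. ∎

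**Lemma 3.2.** *The operator $\Omega$ has finitely many eigenvalues on each $X_\lambda$. If $e$ is locally nilpotent on $X$, then for each $\lambda$ we have $X_{\lambda+j\beta}=0$ for $j\gg0$.*

*Proof.* Since $\Omega$ preserves the finite-dimensional spaces $X_{\mu,m}$, the module $X$ is the direct sum of graded generalized eigenspaces $X^\omega$. For $\omega=c^2$, write $\omega'\sim\omega$ if $\omega'\in\{c^2,(c\pm2)^2\}$. This relation is symmetric. Put
$$Y^\omega=X[\lambda]\cap\bigoplus_{\omega'\sim\omega}X^{\omega'}.$$
The action map $(\mathfrak s\otimes t^m)\otimes X^\omega\to X$ is $\mathfrak s$-linear, so (F1) gives $(\mathfrak s\otimes t^m)X_\lambda^\omega\subset Y^\omega$.

If $\omega\ne1$, then $\mathfrak s$ kills no nonzero vector of $X^\omega$. Lemma 3.1 therefore gives $\rho(Y^\omega)\ge\frac12$ whenever $\omega\neq 1$ and $X^\omega_\lambda\ne0$. Every finite sum of the $\rho(Y^\omega)$ over distinct $\omega$ is at most $3\rho(X[\lambda])$. This proves the first assertion.

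Suppose the second assertion fails. Then for arbitrarily large $j$ there is $0\ne w\in X_{\lambda+j\beta}$ with $ew=0$. Let $h$ act on $X_\lambda$ by $c$. For large $j$,
$$e^jf^jw=j!\prod_{i=0}^{j-1}(c+2j-i)\,w\ne0.$$
So $f^jw\in X_\lambda$ is an $\Omega$-eigenvector with eigenvalue $(c+2j+1)^2$. This contradicts the first assertion. ∎

**Proposition 3.3.** *Let $X$ be simple and $\Gamma$-bounded, and let $T$ be the set of real roots $\beta$ with $e_\beta$ injective on $X$. There is a rational form $\ell$, with $\ell(\delta)>0$ in the affine case, such that:*

1. *the set of roots of $\mathfrak l$ is $T\cap-T$;*
2. *$N=X^{\mathfrak u\otimes A}$ is a simple $\Gamma$-bounded $\mathfrak l\otimes A$-module;*
3. *$X$ is the unique simple quotient of the module induced from $N$, and $E(X)\cong E(N)$ as graded algebras.*

*Proof.* Let $\mathcal C_T=\mathbb Q_{\ge0}T$. If $\nu\in\mathcal C_T$ and $X_\lambda\ne0$, then $X_{\lambda+j\nu}\ne0$ for infinitely many integers $j>0$. By Lemma 3.2, every real root in $\mathcal C_T$ lies in $T$. In the affine case, $(*)$ gives $\delta\notin\mathcal C_T$.

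Put $\mathcal C=\mathcal C_T$ in the finite case and $\mathcal C=\mathcal C_T-\mathbb Q_{\ge0}\delta$ in the affine case. In the latter case, $(*)$ shows that $\{j:\alpha+j\delta\in T\}$ is bounded above for each $\alpha\in\Phi$. Thus $\mathcal C$ is always a finitely generated cone, and $\delta\notin\mathcal C$ in the affine case.

The rational forms that vanish on $\mathcal C\cap-\mathcal C$ and are negative on the rest of $\mathcal C$ make up a nonempty open subset of $(\mathcal C\cap-\mathcal C)^\perp$. In the affine case they satisfy $\ell(\delta)>0$, so the root hyperplanes are locally finite in this subset. We can therefore choose $\ell$ in it that vanishes on no root outside $\mathcal C\cap-\mathcal C$.

An element of $\mathcal C$ killed by $\ell$ lies in $\mathcal C_T$. In the affine case this holds because $\ell\le0$ on $\mathcal C_T$ and $\ell(-\delta)<0$. Hence the roots in $\mathcal C\cap-\mathcal C$ are exactly those of $T\cap-T$, which is (1). Also, no root of $\mathfrak u$ lies in $T$.

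Fix $\lambda$ with $X_\lambda\neq0$. Only finitely many roots $\beta_1,\dots,\beta_r$ of $\mathfrak u$ satisfy $X_{\lambda+\beta_i}\ne0$; in the affine case this follows from $(*)$. By the PBW theorem,
$$U(\mathfrak u\otimes A)X_\lambda=\sum_{j_1,\dots,j_r\ge0}(\mathfrak a_{\beta_r}\otimes A)^{j_r}\cdots(\mathfrak a_{\beta_1}\otimes A)^{j_1}X_\lambda.$$
Every ray in a direction $\beta_i$ contains only finitely many weights of $X$, by Lemma 3.2 or by $(*)$. Applying this successively to $j_1,\dots,j_r$ shows that only finitely many terms are nonzero. A nonzero term with $\sum j_i\ell(\beta_i)$ maximal is killed by $\mathfrak u\otimes A$. Thus $N\ne0$.

For any homogeneous $0\neq v\in N$ we have $X=U(\mathfrak u^-\otimes A)U(\mathfrak l\otimes A)v$. So $U(\mathfrak l\otimes A)v$ is the whole top level of $X$ with respect to $\ell$. Since $v$ is arbitrary, $N$ is this top level and is simple. Its weights lie in one coset of the root lattice of $\mathfrak l$, so in the affine case they are distinguished by their restrictions to $\mathfrak h$. This gives (2).

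Proper submodules of the induced module have zero top level. Hence it has a unique simple quotient, namely $X$, and homogeneous automorphisms of $N$ extend uniquely to $X$. This gives (3). ∎

## 4. Periodicity

**Proposition 4.1.** *Let $X$ be a simple $\Gamma$-bounded $\mathfrak a\otimes A$-module. Then $E(X)$ is commutative. If $[\mathfrak a,\mathfrak a]\otimes A$ acts nontrivially, then $\Gamma(X)$ has finite index in $\Gamma$.*

*Proof.* We use induction on $\dim\mathfrak a$ and treat $\widehat{\mathfrak g}$ last. If $\mathfrak a$ is abelian, then $X$ is a cyclic module over a commutative algebra, and $E(X)$ is the image of that algebra. Assume now that $\mathfrak a$ is not abelian.

**Case 1: some real root is not in $T$.** By $(*)$, this always holds for $\widehat{\mathfrak g}$.

Take $\ell$ and $N$ from Proposition 3.3. Then $\mathfrak l\ne\mathfrak a$, so $E(X)\cong E(N)$ is commutative by induction. If $\mathfrak l$ has a root, its root vector is injective on $N$, and induction also gives finite index.

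It remains to suppose that $\mathfrak l=\mathfrak c$ and that $\Gamma(N)$ has infinite index, and to show that $[\mathfrak a,\mathfrak a]\otimes A$ acts trivially. Choose $u\in\Gamma$ of infinite order modulo $\Gamma(N)$. Let $\beta$ be a real root of $\mathfrak u$. Write $e(a)=e_\beta\otimes a$ and $f(a)=f_\beta\otimes a$, and let $\eta(a)\in E(N)$ be the action of $h_\beta\otimes a$ on $N$. For $v\in N$, the commutation relations give
$$e(b)e(b')f(a)f(a')v=\big(\eta(ba)\eta(b'a')+\eta(ba')\eta(b'a)-2\eta(bb'aa')\big)v.\tag{2}$$

Suppose $\eta(a)\ne0$ for a homogeneous $a\in A$. Then $\deg a\in\Gamma(N)$, so $\eta(at^{iu})=0$ for all $i\ne0$. Fix a homogeneous $0\neq v\in N$ and put $w_i=f(at^{iu})f(at^{-iu})v$ for $i\ge1$. By (2),
$$e(t^{ju})e(t^{-ju})w_i=\big(\delta_{ij}\,\eta(a)^2-2\eta(a^2)\big)v\qquad(i,j\ge1).$$
Suppose $\sum_{i\le r}c_iw_i=0$. Taking $j>r$ gives $(\sum c_i)\eta(a^2)v=0$. Taking $j\le r$ then gives $c_j=0$, because $\eta(a)$ is invertible. So the $w_i$ are linearly independent. This is impossible, since they lie in one finite-dimensional homogeneous component of $X$.

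Thus $h_\beta\otimes A$ kills $N$ for every such $\beta$. These $h_\beta$ span $\mathfrak c\cap[\mathfrak a,\mathfrak a]$. Hence $N$ extends to an $\mathfrak a\otimes A$-module killed by $[\mathfrak a,\mathfrak a]\otimes A$. By uniqueness of the simple quotient, this module is $X$.

**Case 2: $\mathfrak a$ is finite-dimensional and every root is in $T$.**

Fix a root $\beta$ with triple $e,h,f$, and put $U=U(\mathfrak a\otimes A)$. Both $e$ and $f$ are injective and the homogeneous components are finite-dimensional, so $f$ is bijective. Thus $X$ is a simple $U_f$-module.

Let $Y$ be its twist by $\theta_x$. The automorphism $\theta_x$ preserves the gradings, fixes $f$, and satisfies
$$\theta_x(c)=c+x\beta(c)\quad(c\in\mathfrak c),\qquad \theta_x(e)f=ef-xh-x(x-1).$$
So $Y$ is $\Gamma$-bounded, with the same homogeneous components as $X$ and translated weights. Take a homogeneous eigenvector $v\in X$ of $ef$. Solving a quadratic equation, choose $x$ so that $\theta_x(e)fv=0$. Then $e$ is not injective on $Y$.

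We claim that $Y$ has a smallest nonzero $U$-submodule. Choose a homogeneous $0\ne y\in Y$ with $hy=cy$ and $\Omega y=\omega y$ for scalars $c,\omega$. Let $Y'$ be a nonzero $U$-submodule. Then $\bigcup_jf^{-j}Y'$ is a $U_f$-submodule, so it equals $Y$. If $y\notin Y'$, let $j$ be maximal with $f^jy\notin Y'$. The image of $f^jy$ in $Y/Y'$ is killed by $f$, so $\omega=(c-2j-1)^2$. This bounds $j$ independently of $Y'$. Hence a fixed nonzero vector $f^Jy$ lies in every $Y'$, which proves the claim.

Call this smallest submodule $X'$. It is simple, and it lies in the nonzero submodule of vectors killed by a power of $e$. Also $f$ is injective on $X'$. By Case 1, $E(X')$ is commutative and $\Gamma(X')$ has finite index.

Endomorphisms of $X$ or $Y$ commute with $f^{-1}$, so $E(X)=E(Y)$. Homogeneous automorphisms of $Y$ preserve $X'$. Those of $X'$ extend uniquely to $Y\cong U_f\otimes_UX'$. Hence $E(X)\cong E(X')$ as graded algebras. ∎

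## 5. The centre

**Proposition 5.1.** *Let $V$ be a simple Harish-Chandra $\tau$-module, $\Gamma\subset\Lambda$ a subgroup, and $A=R\otimes k[\Gamma]$. Suppose that some nonzero space $X=\bigoplus_{m\in\Gamma}V_{\lambda,q+m}$ has components of bounded dimension. Then $\overline{b\,da}$ acts on $V$ by zero for all $a,b\in A$.*

*Proof.* A homogeneous element of $\mathcal K$ acts either by zero or invertibly. Let $Z$ be the commutative algebra generated by the nonzero operators $\overline{b\,da}$, for homogeneous $a,b\in A$, and their inverses. By Schur's lemma, $Z$ is a graded field whose components are one-dimensional and indexed by a subgroup $\Gamma'\subset\Gamma$. In particular, $X$ is free over $Z$.

Choose $h\in\mathfrak h$ with $(h|h)=1$. Suppose that $\zeta=\overline{b\,da}=[h\otimes a,h\otimes b]$ acts nontrivially, with $a,b\in A$ homogeneous.

If $\Gamma'$ has finite index in $\Gamma$, then $X$ has finite rank over $Z$. Taking the $Z$-linear trace of the commutator gives $(\operatorname{rank}X)\zeta=0$ in $Z$, a contradiction.

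Otherwise choose $u\in\Gamma$ of infinite order modulo $\Gamma'$, and put $P_j=h\otimes at^{ju}$ and $Q_j=h\otimes bt^{-ju}$. The element
$$\zeta_j=[P_j,Q_j]=\zeta+j\,\overline{ab\,d\log t^u}$$
acts invertibly for all but at most one $j$. The brackets $[P_i,P_j]$, $[Q_i,Q_j]$ and $[P_i,Q_j]$ act by elements of $Z$ of respective degrees
$$2\deg a+(i+j)u,\qquad 2\deg b-(i+j)u,\qquad \deg\zeta+(i-j)u.$$
For distinct large $i,j$, none of these degrees lies in $\Gamma'$, so these brackets act by zero.

Hence, for every $r$, some $r$ pairs $P_j,\ \zeta_j^{-1}Q_j$ give an action of the $r$-th Weyl algebra on $X$ by homogeneous operators. Words of length at most $i$ in these operators, applied to a homogeneous vector, span a space of dimension $O(i^{\operatorname{rank}\Gamma})$. For $r>\operatorname{rank}\Gamma$ this contradicts (F3). ∎

## 6. Unbounded multiplicities

### 6.1. Annihilating directions

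Let $B=\{-1,0,1\}^n$. Its $j$-fold sum $jB$ is the set of lattice points of sup-norm at most $j$.

The map $\mathfrak g\otimes\mathfrak g\to\mathfrak g\oplus k$, $x\otimes y\mapsto([x,y],(x|y))$, is surjective, since it maps onto each of two non-isomorphic simple $\mathfrak g$-modules. So $[\mathfrak g\otimes a,\mathfrak g\otimes b]=\mathfrak g\otimes ab+k\,\overline{b\,da}$. It follows that
$$L_{m+m'}\subset\sum_{p\in B}[\mathfrak g\otimes S_{m+p},\ \mathfrak g\otimes S_{m'-p}].\tag{3}$$
Indeed, let $s\in S_{m+m'}$ and $r\in R$. The right side contains the classes of $s\,d\log t^{m+p}$ for $p\in B$, and hence those of $s\,d\log t_i$. It also contains the class of $st^{-m}d(rt^m)=s\,dr+sr\,d\log t^m$. These classes span $\mathcal K_{m+m'}$.

For a nontrivial simple Harish-Chandra module $V$, define
$$\Sigma(V)=\{u\in\Lambda:\ \text{for all }v\in V\text{ and }l\in\Lambda,\ \ L_{ju+l}\,v=0\text{ for }j\gg0\}.$$
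For fixed $u$, the vectors $v$ that satisfy this condition for all $l$ form a submodule. So it suffices to check one nonzero homogeneous $v$. By (3), applied to $ju+l=(\lfloor j/2\rfloor u+l)+\lceil j/2\rceil u$, it also suffices to check $\mathfrak g\otimes S_{ju+l}$ in place of $L_{ju+l}$. Again by (3), $\Sigma(V)$ is closed under addition. Since $V$ is nontrivial, $0\notin\Sigma(V)$.

Fix a finite-dimensional generating subspace $R_1\subset R$ containing $1$.

**Lemma 6.1.** *If a nonzero homogeneous $v\in V$ is killed by $\mathfrak g\otimes R_1t^{u+p}$ for all $p\in B$, then $u\in\Sigma(V)$. Consequently, if $u\in\Sigma(V)$ and $l\in\Lambda$, then $ju+l\in\Sigma(V)$ for $j\gg0$.*

*Proof.* Iterated brackets show that $\mathfrak g\otimes R_1^jt^{ju+l}$ kills $v$ for $j\ge1$ and $l\in jB$. The subspace $J=\{r\in R:(\mathfrak g\otimes r)v=0\}$ has finite codimension, because $(\mathfrak g\otimes R)v$ is finite-dimensional. For $l\in jB$, the vector $v$ is also killed by
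$$\mathfrak g\otimes Jt^{ju+l}\subset[\mathfrak g\otimes J,\ \mathfrak g\otimes t^{ju+l}].$$
For fixed $l$ and large $j$, we have $l\in jB$ and $R=J+R_1^j$. So $u\in\Sigma(V)$. The second assertion follows by applying the first to $ju+l$. ∎

### 6.2. A rational half-space

**Proposition 6.2.** *Let $V$ be a simple Harish-Chandra module with $\sup_q\dim V_{\lambda,q}=\infty$ for some $\lambda$. There is a surjection $\varphi:\Lambda\to\mathbb Z$ such that, for every $\lambda\in\mathfrak h^*$:*

1. *$V_{\lambda,q}=0$ whenever $\varphi(q)$ is sufficiently large;*
2. *$\dim V_{\lambda,q}$ is bounded on each half-space $\{q:\varphi(q)\ge c\}$.*

*Proof.* The restricted dual $V^\vee$, with $V^\vee_{\lambda,q}=(V_{-\lambda,-q})^*$, is also a nontrivial simple Harish-Chandra module. Put
$$\Sigma=\Sigma(V)\cap-\Sigma(V^\vee),\qquad c(\lambda,q_0)=\dim\mathfrak g\cdot\dim R_1\sum_{\alpha\in\Phi\cup\{0\},\ p\in B}\dim V_{\lambda+\alpha,q_0+p}.$$

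**Step 1. If $\dim V_{\lambda,q}>c(\lambda,q_0)$, then $q_0-q\in\Sigma$.**

Put $u=q_0-q$. Being killed by all the spaces $\mathfrak g\otimes R_1t^{u+p}$, $p\in B$, imposes at most $c(\lambda,q_0)$ linear conditions on $V_{\lambda,q}$. By Lemma 6.1, $u\in\Sigma(V)$. The same count for $\mathfrak g\otimes R_1t^{-u+p}$ acting on $V^\vee_{-\lambda,-q}$ gives $-u\in\Sigma(V^\vee)$.

In particular, the hypothesis of the proposition implies $\Sigma\ne\emptyset$.

**Step 2. If $u\in\Sigma$, then for all $\lambda,q$ we have $V_{\lambda,q+ju}=0$ for $j\gg0$.**

Since $-u\in\Sigma(V^\vee)$, for large $j$ the space $L_{-ju-q+p}$ kills $(V_{\lambda+\alpha,p})^*$ for all $p\in B$ and $\alpha\in\Phi\cup\{0\}$. By duality, $\mathfrak g\otimes S_{-ju-q+p}$ kills $V_{\lambda,q+ju}$ for all $p\in B$.

If $V_{\lambda,q+ju}\ne0$, Lemma 6.1 gives $-(ju+q)\in\Sigma(V)$. But $ju+q\in\Sigma(V)$ for large $j$. Adding the two would give $0\in\Sigma(V)$, which is false.

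**Step 3. There is a nonzero real linear form $\varphi$ satisfying (1) and (2).**

The set $\Sigma\subset\Lambda$ is closed under addition and does not contain $0$. So $0$ is not a rational convex combination of its elements, and hence does not lie in its convex hull. Choose a nonzero real linear form $\varphi$ with $\varphi\ge0$ on $\Sigma$.

In fact $\varphi>0$ on $\Sigma$. To see this, let $u\in\Sigma$ and choose $l\in\Lambda$ with $\varphi(l)<0$. Lemma 6.1, applied to $V$ and $V^\vee$, gives $ju+l\in\Sigma$ for large $j$. Hence $\varphi(u)>0$.

Step 1 now gives
$$\dim V_{\lambda,q}\le c(\lambda,q_0)\qquad\text{whenever }\varphi(q)\ge\varphi(q_0).$$
This proves (2). For $u\in\Sigma$ and large $j$, Step 2 gives $c(\lambda,ju)=0$. This proves (1).

**Step 4. The subgroup $\varphi(\Lambda)\subset\mathbb R$ is discrete.**

Suppose not. Choose $u_s\in\Lambda$, for $s\in\mathbb N$, with $\varphi(u_s)>0$ and $\varphi(u_s)\to0$. Since $\mathfrak h$ generates $L$ as an ideal, $V$ has a nonzero $\mathfrak h$-weight $\lambda$. Let
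$$b=\sup\{\varphi(q):V_{\lambda,q}\ne0\}<\infty,$$
and choose $q_s$ with $V_{\lambda,q_s}\ne0$ and $\varphi(q_s)>b-\varphi(u_s)$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. The ultrapower $F=k^{\mathbb N}/\mathcal U$ is an algebraically closed field of characteristic $0$. Define $F$-vector spaces
$$M_{\mu,i}=\Big(\prod_sV_{\mu,\,q_s+iu_s}\Big)\Big/\mathcal U,\qquad M=\bigoplus_{\mu\in\mathfrak h^*,\,i\in\mathbb Z}M_{\mu,i}.$$
For $x\in\mathfrak g$, let $xt^j$ act in the $s$-th coordinate by $x\otimes t^{ju_s}$, and let $K$ act there by $\overline{d\log t^{u_s}}$. The affine commutation relations hold in each coordinate. Hence $M$ is a graded weight module for the untwisted affine algebra of $\mathfrak g\otimes_kF$.

For fixed $i$, we have $\varphi(q_s+iu_s)\ge b-1$ for all large $s$. By (2), $\dim_FM_{\mu,i}$ is bounded by a constant depending only on $\mu$. By the choice of $q_s$,
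$$M_{\lambda,0}\ne0,\qquad M_{\lambda,i}=0\quad(i>0).$$

Let $M'$ be a simple quotient of the submodule generated by a nonzero vector of $M_{\lambda,0}$. Then $M'_{\lambda,0}\ne0$, and $M'$ is nontrivial because $\lambda\ne0$. Apply Propositions 5.1 and 4.1 over the field $F$, with $n=1$, $R=F$ and $\Gamma=\mathbb Z$. The first shows that $K$ kills $M'$. The second then gives an automorphism of $M'$ of some degree $i>0$. So $M'_{\lambda,i}\ne0$, a contradiction.

A positive multiple of $\varphi$ therefore maps $\Lambda$ onto $\mathbb Z$. ∎

## 7. Proof of the Main Theorem

We return to the notation of §1.3.

**Proposition 7.1.** *Ignore the $\Gamma$-grading of $A$. The simple weight $\mathfrak a\otimes A$-modules with finite multiplicities, satisfying $(*)$ in the affine case, are exactly the modules $W(\ell,N)$.*

*Proof.* A module $N$ of the form (1) is simple and has finite multiplicities. It is killed by $\mathfrak l\otimes I$ for some ideal $I$ of finite codimension. Hence $W(\ell,N)$ is a quotient of $U(\mathfrak u^-\otimes A/I)\otimes N$. Each $\ell$-level of the first factor is finite-dimensional, and $N$ lies in one level. So $W(\ell,N)$ has finite multiplicities. Its levels are bounded above, which gives $(*)$.

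Conversely, let $W$ be as in the statement. Apply Proposition 3.3 with the zero lattice and with $A$ in place of $R$. Then $W$ is the simple quotient of the module induced from a simple $\mathfrak l\otimes A$-module $N$. This module has finite multiplicities, and all root vectors of $\mathfrak l$ act injectively on it.

By Schur's lemma, $\mathfrak z\otimes A$ acts by a character $\psi$. The argument of [BLL, Proposition 3.4] gives $N=k_\psi\boxtimes N_1\boxtimes\dots\boxtimes N_s$, with each $N_i$ simple with finite multiplicities. We recall it. Every nonzero $\mathfrak l_1\otimes A$-submodule generates $N$ under the other factors, so it has the same $\mathfrak l_1$-weights as $N$. Inside a fixed weight space for the other factors, take such a submodule in which a fixed $\mathfrak l_1$-weight has minimal multiplicity. That weight space generates a simple module $N_1$. Then $N\cong N_1\otimes\operatorname{Hom}_{\mathfrak l_1\otimes A}(N_1,N)$, and we repeat.

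All root vectors are bijective on $N_i$, so $N_i$ is bounded. By Theorem BLL it is a tensor product of evaluation modules with at most one infinite-dimensional factor. No root vector is locally nilpotent on $N_i$, so there is such a factor and it is cuspidal.

It remains to check the condition on $\psi$. Fix a weight vector $0\ne v\in N$. We claim that for each real root $\beta$ with $\ell(\beta)\ge0$, there is an ideal $I_\beta$ of finite codimension with $(h_\beta\otimes I_\beta)v=0$. If $\ell(\beta)=0$, this follows from the form of the $N_i$. If $\ell(\beta)>0$, the subspace $J=\{a:(f_\beta\otimes a)v=0\}$ has finite codimension in $A$, and
$$(h_\beta\otimes ab)v=[e_\beta\otimes b,\ f_\beta\otimes a]v=0\qquad(a\in J,\ b\in A).$$
So we may take $I_\beta=AJ$.

Finitely many of these $h_\beta$ span $\mathfrak c$, which contains $\mathfrak z$. The intersection $I$ of the corresponding ideals satisfies $\psi(\mathfrak z\otimes I)=0$. ∎

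**Remark 7.2.** For $\mathfrak a=\mathfrak g$, the parabolic induction theorem is due to Lau [La]. The converse and the description by evaluation modules stated there need a hypothesis on $\psi$. To see this, take $\mathfrak g=\mathfrak{sl}_2$ and $\mathfrak l=\mathfrak h$.

* If $A=k[y]$ and the sequence $\psi(h\otimes y^j)$ satisfies no linear recurrence, the proof above shows that the simple highest weight module has an infinite-dimensional weight space.
* If $A=k[y]/(y^2)$ and $\psi(h\otimes y)\ne0$, the module has finite multiplicities but is not a product of evaluation modules, since $\mathfrak g\otimes y$ acts nontrivially.

Proposition 7.1 gives the exact condition.

### Proof of (a)

By Proposition 7.1, $\mathcal L(W)$ is $\Gamma$-bounded. Since $W$ is nontrivial, there are a weight $\lambda$ of $W$ and a root $\beta\in\Phi$ with $\lambda(h_\beta)\ne0$.

Let $X\subset\mathcal L(W)$ be a nonzero graded submodule. Then $\sum_{m\in\Gamma}z^mX$ has the form $\mathcal L(W')$ for a nonzero submodule $W'\subset W$. It therefore equals $\mathcal L(W)$. In particular, $X_\lambda\ne0$.

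If $X'\subset X$ are submodules with $X'_\lambda\ne X_\lambda$, then Lemma 3.1, applied to $X/X'$, gives
$$\rho(X[\lambda])-\rho(X'[\lambda])\ge\tfrac12.$$
So there is a nonzero submodule $X$ for which $X_\lambda$ is minimal under inclusion. The submodule $V$ generated by $X_\lambda$ is then simple.

Now $\mathcal L(W)=\sum_mz^mV$ is a direct sum of shifts of $V$. Each summand contributes at least $\frac12$ to the finite number $\rho(\mathcal L(W)[\lambda])$. So there are finitely many summands. ∎

### Proof of (b)

Let $V$ be a nontrivial simple Harish-Chandra module. If $\sup_q\dim V_{\lambda,q}<\infty$ for every $\lambda$, put $\varphi=0$. Otherwise take $\varphi$ from Proposition 6.2.

In both cases Proposition 5.1 applies with $\Gamma=\ker\varphi$, so $\Omega^1_A/dA$ kills $V$. If $\varphi(m)\ne0$, then $\mathcal K_m$ also kills $V$, because an automorphism of degree $m$ would contradict Proposition 6.2(1). Thus the action factors through $\pi$, and $V$ is a simple $\Gamma$-bounded $\mathfrak a\otimes A$-module.

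By Proposition 4.1, $E(V)$ is commutative and $\Gamma(V)$ has finite index in $\Gamma$. So $E(V)$ is a Laurent polynomial algebra, and each $\mathfrak a$-weight space of $V$ is free of finite rank over it.

Let $\mathfrak n$ be a maximal ideal of $E(V)$. Then $V/\mathfrak nV$ is a nonzero weight module with finite multiplicities, generated by one weight vector. In the affine case it satisfies $(*)$. It has a simple quotient $W$, and $W=W(\ell,N)$ by Proposition 7.1.

Send a vector $v\in V$ of $\Gamma$-degree $q$ to $\bar v\otimes z^q$, where $\bar v$ is its image in $W$. This defines a nonzero graded homomorphism $V\to\mathcal L(W)$, which is injective because $V$ is simple. So $W$ is nontrivial, and (a) completes the proof. ∎

### Proof of (c)

Let $V=V(\varphi,W)$. For each $\lambda\in\mathfrak h^*$, the form $\varphi$ is bounded above on $\{q:V_{\lambda,q}\ne0\}$. By Proposition 4.1, this set is invariant under a finite-index subgroup of $\ker\varphi$.

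Suppose that $V$ is also a shift of $V(\varphi',W')$. The same statements hold for $\varphi'$, so each form vanishes on the kernel of the other. Hence $\varphi'=\pm\varphi$. If $\varphi'=-\varphi\ne0$, then $\varphi$ is bounded in both directions on each of the sets above. Then $m_0$ and $-m_0$ both lie in $\Sigma(V)$, which is impossible. So $\varphi'=\varphi$.

After translating the $\delta$-grading, there is a nonzero weight-preserving $\mathfrak a\otimes A$-homomorphism
$$\mathcal L(W)\to V\to\mathcal L(W')\xrightarrow{\,z=1\,}W'.$$
The space of all such homomorphisms $\mathcal L(W)\to W'$ is finite-dimensional, since $\mathcal L(W)$ is finitely generated by (a) and $W'$ has finite multiplicities. The commuting invertible operators $z^m$ act on this space by precomposition, so they have a common eigenvector, with some character $\chi$. That homomorphism factors through
$$\mathcal L(W)\Big/\sum_{m\in\Gamma}(z^m-\chi(m))\mathcal L(W)\cong W^\chi.$$
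Hence $W'\cong W^\chi$.

Conversely, $w\otimes z^q\mapsto\chi(q)\,w\otimes z^q$ is an isomorphism $\mathcal L(W)\to\mathcal L(W^\chi)$. ∎

### Proof of (d)

Let $T$ be the set of real roots that act injectively on $W=W(\ell,N)$. Root vectors of $\mathfrak u$ are locally nilpotent on $W$. Root vectors of $\mathfrak l$ are injective on $N$, and hence on $W$. So $\ell\le0$ on $T$, and the set of roots of $\mathfrak l$ is $T\cap-T$.

Let $\Delta^f$ be the set of real roots $\beta$ with $\pm\beta\notin T$. For $\beta\in\Delta^f$, the operator $\exp(e_\beta)\exp(-f_\beta)\exp(e_\beta)$ implements $\sigma_\beta$ on $W$. This proves the "if" direction. It also shows that the reflection in $\beta$ preserves $T$ and $\Delta^f$.

Consider the Euclidean space of real forms $\ell$, normalized by $\ell(\delta)=1$ in the affine case. The hyperplanes defined by $\Delta^f$ form a locally finite arrangement that is stable under its own reflections. The group they generate is transitive on the chambers [Bo, V.3.1].

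Now suppose $W\cong W(\ell',N')$. The forms $\ell$ and $\ell'$ vanish on the same roots, namely $T\cap-T$, so both lie in chambers. After conjugating, we may assume that they lie in the same chamber. A real root on which they had opposite signs would belong to $\Delta^f$, because both forms are nonpositive on $T$. So there is no such root, and $\mathfrak p=\mathfrak p'$. Finally, $N\cong W^{\mathfrak u\otimes A}\cong N'$. ∎

### Proof of the corollaries

If $V$ is bounded, the proof of (b) gives $\varphi=0$. By (a), $V(0,W)$ is bounded if and only if $\mathcal L(W)$ is bounded, that is, if and only if $W$ is. Theorem BLL now gives Corollary 1.

For Corollary 2, the centre acts by zero if $V$ is trivial or $\varphi=0$. Otherwise $\pi(\overline{d\log t^m})=\varphi(m)\,K\otimes1$ for all $m\in\Lambda$, and $K\otimes1$ acts by a scalar. ∎
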